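\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\bar{P}}
\newcommand{\bE}{\bar{E}}
\newcommand{\hP}{\hat{P}}
\newcommand{\hE}{\hat{E}}
\newcommand{\Wtr}{W_\infty^{\mathrm{tr}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[A renewal inequality and averaged large deviations for RWRE]{A Renewal Inequality and Averaged Large Deviations\\ for Random Walk in a Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Consider a nearest-neighbor random walk in a uniformly elliptic i.i.d.\ environment that satisfies Sznitman's condition (T). Yilmaz proved that its averaged rate function is strictly convex and analytic on an open set which contains or borders the true velocity, and that Varadhan's variational formula has a unique, explicit minimizer at every point of this set. We give a short proof of both theorems, based on one renewal inequality for submultiplicative functions of the path. Applied to exponentials, the inequality determines the logarithmic moment generating function. Applied to the number of occurrences of a word, it shows that the minimizer is unique. No compactification of path space and no conditional limit theorem is needed.
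\end{abstract}

\section{Introduction}

\subsection{The model}

Let $d\geq1$, and let $U$ be the set of the $2d$ unit vectors in $\mathbb{Z}^d$. An environment $\omega$ attaches a probability vector $\omega_x=(\pi(x,x+z))_{z\in U}$ to each site $x\in\mathbb{Z}^d$. Its law is $\mathbb{P}$, with expectation $\mathbb{E}$. Throughout the paper,
\begin{equation}\label{standing}
(\omega_x)_{x\in\mathbb{Z}^d}\text{ is i.i.d., and there is a $\kappa>0$ such that $\pi(0,z)\geq\kappa$ a.s.\ for all $z\in U$.}
\end{equation}
Given $\omega$, the random walk in a random environment (RWRE) is the Markov chain $(X_n)_{n\geq0}$ with $X_0=0$ and transition probabilities $\pi$. Integrating its quenched law against $\mathbb{P}$ gives the averaged law $P_o$, with expectation $E_o$. The walk is \emph{non-nestling} relative to a unit vector $\hat u$ if
$\operatorname{ess\,inf}\sum_{z}\pi(0,z)\langle z,\hat u\rangle>0$, and \emph{nestling} if there is no such $\hat u$.

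We treat finite paths as words in the alphabet $U$. A word $b$ has length $|b|$, the sum of its letters is $x(b)$, and $bb'$ denotes concatenation. Put
$$Z_n:=X_n-X_{n-1},\qquad Z_{i,j}:=(Z_{i+1},\ldots,Z_j),\qquad p(b):=P_o(Z_{0,|b|}=b).$$

\subsection{Previous results on large deviations}

The quenched large deviation principle (LDP) for $X_n/n$ goes back to Greven and den Hollander \cite{GdH} for $d=1$, and to Zerner \cite{Zerner} and Varadhan \cite{Var} for general $d$. We are concerned with the averaged LDP, which was obtained by Comets, Gantert and Zeitouni \cite{CGZ} for $d=1$ and by Varadhan \cite{Var} for all $d$.

Varadhan's formula for the rate function is an infimum over laws of infinite pasts. Let $\Wtr$ consist of the nearest-neighbor paths $w=(x_i)_{i\leq0}$ with $x_0=0$ and $|x_i|\to\infty$ as $i\to-\infty$. If $n_z$ is the number of jumps that $w$ makes from $0$ to $z$, set
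\begin{equation}\label{q}
q(w,z):=\frac{\mathbb{E}\big[\pi(0,z)\prod_{z'\in U}\pi(0,z')^{n_{z'}}\big]}{\mathbb{E}\big[\prod_{z'\in U}\pi(0,z')^{n_{z'}}\big]}.
\end{equation}
Write $\mathcal{I}$ for the laws on $\Wtr$ with stationary increments, and $\mathcal{E}\subset\mathcal{I}$ for those whose increments are also ergodic. The increments of $\mu\in\mathcal{I}$ extend to a stationary sequence indexed by $\mathbb{Z}$. We denote its mean by $m(\mu)$, and the conditional probability that the step following $w$ equals $z$ by $q_\mu(w,z)$. Finally,
$$\mathfrak{I}_a(\mu):=\int\sum_{z\in U}q_\mu(w,z)\log\frac{q_\mu(w,z)}{q(w,z)}\,\dd\mu(w).$$

\begin{theorem}[Varadhan \cite{Var}]\label{LDP}
Under $P_o$, the laws of $X_n/n$ satisfy the LDP with a convex, lower semicontinuous rate function $I_a$. For $\xi\neq0$,
\begin{equation}\label{varformula}
I_a(\xi)=\inf\{\mathfrak{I}_a(\mu):\mu\in\mathcal{E},\ m(\mu)=\xi\}.
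\end{equation}
\end{theorem}

By Varadhan's lemma and convex duality (see \cite{DZ}), the limit
$$\Lambda_a(\theta):=\lim_{n\to\infty}\frac1n\log E_o\big[\e^{\langle\theta,X_n\rangle}\big]$$
exists, is convex in $\theta\in\mathbb{R}^d$, and satisfies
\begin{equation}\label{dual}
I_a(\xi)=\sup_{\theta\in\mathbb{R}^d}\{\langle\theta,\xi\rangle-\Lambda_a(\theta)\}.
\end{equation}
Since the steps have unit length, $|\Lambda_a(\theta)|\leq|\theta|$.

\subsection{Regeneration times}

Fix a unit vector $\hat u$. Call $j\geq1$ a regeneration time if
$\langle X_i,\hat u\rangle<\langle X_j,\hat u\rangle\leq\langle X_k,\hat u\rangle$ whenever $i<j<k$. List these times as $\tau_1<\tau_2<\cdots$, and put $\tau_0:=0$. The words $B_k:=Z_{\tau_{k-1},\tau_k}$ are the \emph{blocks} of the walk. Let $\beta:=\inf\{n\geq0:\langle X_n,\hat u\rangle<0\}$.

Sznitman's condition (\textbf{T}) relative to $\hat u$ requires that $\langle X_n,\hat u\rangle\to\infty$ $P_o$-a.s.\ and that, for some $c_1>0$,
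\begin{equation}\label{T}
E_o\Big[\max_{n\leq\tau_1}\e^{c_1|X_n|}\Big]<\infty.
\end{equation}
We use the following standard facts, due to Sznitman and Zerner \cite{SZ} and to Sznitman \cite[Theorem 2.1]{Slow}, \cite[Theorems 3.4 and 3.6]{SzT}.

\begin{theorem}\label{regen}
If the walk is non-nestling relative to $\hat u$, then (\textbf{T}) holds and
\begin{equation}\label{expmoment}
E_o[\e^{c_2\tau_1}]<\infty\quad\text{for some }c_2>0.
\end{equation}
Whenever (\textbf{T}) holds, the following are true.
\begin{itemize}
\item[(a)] All the $\tau_k$ are a.s.\ finite, and $P_o(\beta=\infty)>0$. The blocks are i.i.d.\ under $\bP:=P_o(\,\cdot\,|\,\beta=\infty)$. Under $P_o$, the sequence $(B_2,B_3,\ldots)$ is independent of $B_1$ and has the law that $(B_1,B_2,\ldots)$ has under $\bP$.
\item[(b)] $P_o$-a.s., $X_n/n\to\xi_o:=\bE[X_{\tau_1}]/\bE[\tau_1]$, where $\xi_o=0$ if $\bE[\tau_1]=\infty$.
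\item[(c)] If $d\geq2$, then $\tau_1$ has finite $P_o$-moments of all orders. In particular, $\langle\xi_o,\hat u\rangle>0$.
\end{itemize}
\end{theorem}

\subsection{The results}

From now on, either the walk is non-nestling relative to $\hat u$, or it is nestling and satisfies (\textbf{T}) relative to $\hat u$. Define
$$\mathcal{C}:=\begin{cases}\{\theta:|\theta|<c_2/2\}&\text{in the non-nestling case,}\\
\{\theta:|\theta|<c_1,\ \Lambda_a(\theta)>0\}&\text{in the nestling case.}\end{cases}$$
We prove the two main results of Yilmaz \cite[Theorems 7 and 10]{Y}, with the same hypotheses and on the same set of velocities.

\begin{theorem}\label{regularity}
$\Lambda_a$ is analytic on $\mathcal{C}$, and $\nabla\Lambda_a$ maps $\mathcal{C}$ bijectively onto a non-empty open set $\mathcal{A}$. On $\mathcal{A}$, the rate function $I_a$ is analytic and strictly convex.
\begin{itemize}
\item[(a)] In the non-nestling case, $\xi_o\in\mathcal{A}$.
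\item[(b)] In the nestling case with $d=1$, $\xi_o\in\partial\mathcal{A}$.
\item[(c)] In the nestling case with $d\geq2$, there is a smooth $(d-1)$-dimensional surface patch $\mathcal{A}^b$ with $\xi_o\in\mathcal{A}^b\subset\partial\mathcal{A}$. Its unit normal $\eta_o$ at $\xi_o$, oriented into $\mathcal{A}$, satisfies $\langle\eta_o,\xi_o\rangle>0$.
\end{itemize}
\end{theorem}

Let $S$ be the left shift on $U^{\mathbb{N}}$, and write $Z:=(Z_n)_{n\geq1}$.

\begin{definition}\label{defmu}
Let $\xi=\nabla\Lambda_a(\theta)$ with $\theta\in\mathcal{C}$. For a function $f$ on $U^{\mathbb{N}}$ that depends only on the first $K$ coordinates, put
\begin{equation}\label{muformula}
\int f\,\dd\bar\mu_\xi^\infty:=\frac{\bE\Big[\sum_{j=0}^{\tau_1-1}f(S^jZ)\,\e^{\langle\theta,X_{\tau_K}\rangle-\Lambda_a(\theta)\tau_K}\Big]}{\bE\big[\tau_1\,\e^{\langle\theta,X_{\tau_1}\rangle-\Lambda_a(\theta)\tau_1}\big]}.
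\end{equation}
\end{definition}

\begin{theorem}\label{minimizer}
For every $\xi\in\mathcal{A}$, formula (\ref{muformula}) defines a stationary and ergodic probability measure on $U^{\mathbb{N}}$. The two-sided path whose increments have this law is transient, and the law $\mu_\xi^\infty$ of its past is the unique minimizer in (\ref{varformula}). In fact, $\mathfrak{I}_a(\mu)>I_a(\xi)$ for every other $\mu\in\mathcal{I}$ with $m(\mu)=\xi$, ergodic or not.
\end{theorem}

The non-nestling case of Theorem \ref{regularity} was found independently by Peterson \cite{Pet}. Peterson and Zeitouni \cite{PZ} gave a second proof of that theorem, through Cram\'er's theorem for the blocks and matching large deviation bounds for the walk. Our proof keeps the outline of \cite{Y}: a renewal equation, the implicit function theorem, and duality. This outline is also familiar from Ornstein--Zernike theory; see Ioffe and Velenik \cite{IV}. We shorten it in two places. One identity replaces Lemmas 11--13 of \cite{Y} and covers nestling and non-nestling walks together. For part (c), a cutoff extends the renewal equation smoothly across the boundary of $\mathcal{C}$.

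The larger saving is in Theorem \ref{minimizer}, for which we know of no proof other than the one in \cite{Y}. That proof has three stages. A minimizer is first produced from Varadhan's compactification of path space and his analysis of the invariant measures on it. A conditional limit theorem for the empirical process is then proved by H\"older estimates over interlaced families of blocks, separately in the two cases. Finally, a change of measure connects this limit theorem with $\mathfrak{I}_a$. The later paper \cite{Yh} builds on this result, and \cite{RSY} also passes through a conditional limit theorem to identify the minimizer in dynamic environments.

We use none of these three stages. Jensen's inequality shows directly that $\mu_\xi^\infty$ is a minimizer. For uniqueness, observe that any competitor gives some word \emph{too small} a probability. The number of occurrences of a word is superadditive under concatenation, so a reward for avoiding the word is submultiplicative, and the renewal inequality of Section \ref{sec2} applies to it as it stands. This removes the need to decouple neighboring blocks. The general principle that exponential bounds on word frequencies force positive relative entropy is known; see Marton and Shields \cite{MS} and Chazottes, Moles, Redig and Ugalde \cite{CMRU}.

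Theorems \ref{LDP} and \ref{regen} are the only results on RWRE that we quote in the proofs.

\section{Strict convexity and analyticity}\label{sec2}

Let $(\rho,r_o):=(c_2/2,-c_2/2)$ in the non-nestling case and $(\rho,r_o):=(c_1,0)$ in the nestling case. Put $\mathcal{D}:=\{(\theta,r):|\theta|<\rho,\ r>r_o\}$. In both cases,
\begin{equation}\label{unified}
\mathcal{C}=\{\theta:(\theta,\Lambda_a(\theta))\in\mathcal{D}\},\quad\text{and}\quad
Y:=\max_{n\leq\tau_1}\e^{\rho|X_n|-r_on}\ \text{ is $P_o$-integrable}.
\end{equation}
The integrability is (\ref{T}) or (\ref{expmoment}). It also holds under $\bP$, because $\bP\leq P_o/P_o(\beta=\infty)$.

\subsection{Logarithmic moment generating function}

For a function $\Phi$ on words, write $\Phi_n:=\Phi(Z_{0,n})$. The basic example is
$$M^{\theta,r}(b):=\e^{\langle\theta,x(b)\rangle-r|b|},\qquad\text{for which we set}\qquad\psi(\theta,r):=\bE\big[M^{\theta,r}_{\tau_1}\big].$$
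By (\ref{unified}), the Laplace transform $\psi$ is finite on the open set $\mathcal{D}$. It is therefore analytic there and may be differentiated under the expectation. In particular, $\partial_r\psi<0$.

\begin{lemma}[Renewal inequality]\label{renewal}
Let $(\theta,r)\in\mathcal{D}$. Suppose that $0<\Phi\leq M^{\theta,r}$ and that $\Phi(bb')\leq\Phi(b)\Phi(b')$ for all words $b,b'$.
\begin{itemize}
\item[(a)] If $\bE[\Phi_{\tau_L}]<1$ for some $L\geq1$, then $\sum_nE_o[\Phi_n]<\infty$.
\item[(b)] For $\Phi=M^{\theta,r}$, this series converges if and only if $\psi(\theta,r)<1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n\leq\tau_1$ we have $\Phi_n\leq Y\e^{-(r-r_o)n}$. Hence $\Phi_{\tau_1}$ and $\Sigma:=\sum_{0\leq n<\tau_1}\Phi_n$ are integrable under $P_o$ and $\bP$. When $\tau_{k+1}\leq n<\tau_{k+2}$, cut the word $Z_{0,n}$ at $\tau_1$ and at $\tau_{k+1}$. Theorem \ref{regen}(a) gives
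\begin{equation}\label{key}
\sum_{n\geq0}E_o[\Phi_n]\leq E_o[\Sigma]+E_o[\Phi_{\tau_1}]\,\bE[\Sigma]\sum_{k\geq0}u_k,\qquad\text{where }u_k:=\bE[\Phi_{\tau_k}].
\end{equation}
It also gives $u_{k+l}\leq u_ku_l$. So the $u_k$ are finite, and they are summable if some $u_L<1$. This proves (a). If $\Phi=M^{\theta,r}$, then (\ref{key}) is an equality and $u_k=\psi(\theta,r)^k$, which proves (b).
\end{proof}

Fix $|\theta|<\rho$. By the root test, the series in (b) converges for $r>\Lambda_a(\theta)$ and diverges for $r<\Lambda_a(\theta)$. As $\psi(\theta,\cdot)$ is continuous and strictly decreasing on $(r_o,\infty)$, we conclude that
\begin{equation}\label{sign}
\psi(\theta,r)-1\ \text{ and }\ \Lambda_a(\theta)-r\ \text{ have the same sign ($+$, $0$ or $-$) on }\mathcal{D}.
\end{equation}

In particular, $\psi(\theta,\Lambda_a(\theta))=1$ for $\theta\in\mathcal{C}$. For such $\theta$, abbreviate $M:=M^{\theta,\Lambda_a(\theta)}$, and let $\hP$ be the law under which the blocks are i.i.d.\ with
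$$\hP(B_1=b):=M(b)\,\bP(B_1=b).$$
Under $\hP$, we understand $Z$ to be the concatenation of the blocks and $\tau_k$ to be the total length of the first $k$ of them. On those $k$ blocks, $\hP$ has density $M_{\tau_k}$ with respect to $\bP$. Moreover,
\begin{equation}\label{tiltedmoment}
\hE[\e^{s\tau_1}]=\psi(\theta,\Lambda_a(\theta)-s)<\infty\qquad\text{for }s<\Lambda_a(\theta)-r_o.
\end{equation}

\begin{lemma}\label{analytic}
The set $\mathcal{C}$ is open and contains $t\hat u$ for $0<t<\rho$. On $\mathcal{C}$, the function $\Lambda_a$ is analytic and its Hessian is positive definite.
\end{lemma}

\begin{proof}
$\mathcal{C}$ is open because $\Lambda_a$ is continuous. For $0<t<\rho$ we have $\psi(t\hat u,0)>1$, so $\psi(t\hat u,r)>1$ for some $r>0$ by monotone convergence. Then (\ref{sign}) gives $\Lambda_a(t\hat u)>0$, and $t\hat u\in\mathcal{C}$.

By (\ref{sign}), the graph of $\Lambda_a$ over $\mathcal{C}$ is the set $\{\psi=1\}\cap\mathcal{D}$. Since $\partial_r\psi<0$, the analytic implicit function theorem shows that $\Lambda_a$ is analytic on $\mathcal{C}$. Differentiating $\psi(\theta,\Lambda_a(\theta))=1$ twice yields
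\begin{equation}\label{derivatives}
\xi:=\nabla\Lambda_a(\theta)=\frac{\hE[X_{\tau_1}]}{\hE[\tau_1]},\qquad
\langle v,\nabla^2\Lambda_a(\theta)v\rangle=\frac{\hE\big[\langle X_{\tau_1}-\tau_1\xi,v\rangle^2\big]}{\hE[\tau_1]}.
\end{equation}

Suppose that the last expression vanishes. Then, $\bP$-a.s., $\langle X_{\tau_k}-\tau_k\xi,v\rangle=0$ for all $k$. Let $e\in U$ maximize $\langle e,\hat u\rangle$, and let $z\in U$ be arbitrary. The paths with steps $(e)$ and $(e,z,e,e)$ stay in $\{\langle\cdot,\hat u\rangle\geq0\}$ and end at a strict maximum of $\langle\cdot,\hat u\rangle$. By ellipticity and $P_o(\beta=\infty)>0$, each of them has positive $\bP$-probability of being the path up to some regeneration time. Hence $\langle e-\xi,v\rangle=\langle3e+z-4\xi,v\rangle=0$, so $\langle z,v\rangle=\langle\xi,v\rangle$. This holds for both $z$ and $-z$, and therefore $v=0$.
\end{proof}

\subsection{Rate function}

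\begin{proof}[Proof of Theorem \ref{regularity}]
Let $\theta\in\mathcal{C}$ and $\xi=\nabla\Lambda_a(\theta)$. By Lemma \ref{analytic}, $\theta$ is a strict local maximizer of the concave function in (\ref{dual}), and so it is the only global maximizer. Thus $\nabla\Lambda_a$ is injective on $\mathcal{C}$. By the inverse function theorem, its image $\mathcal{A}$ is open and its inverse $\xi\mapsto\theta(\xi)$ is analytic. It follows that
$$I_a(\xi)=\langle\theta(\xi),\xi\rangle-\Lambda_a(\theta(\xi))$$
is analytic on $\mathcal{A}$, with gradient $\theta(\xi)$ and positive definite Hessian $(\nabla^2\Lambda_a(\theta(\xi)))^{-1}$.

Jensen's inequality and the law of large numbers give $\Lambda_a(\theta)\geq\langle\theta,\xi_o\rangle$ for all $\theta$. So $\theta=0$ is a maximizer in (\ref{dual}) at $\xi_o$. Consequently, $\xi_o\in\mathcal{A}$ if and only if $0\in\mathcal{C}$, that is, if and only if the walk is non-nestling. This proves (a).

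For (b), take $\hat u=1$ by symmetry and let $\theta\downarrow0$. By convexity, $\Lambda_a'(\theta)\geq\Lambda_a(\theta)/\theta\geq\xi_o$. On the other hand,
$$\limsup_{\theta\downarrow0}\Lambda_a'(\theta)=\limsup_{\theta\downarrow0}\frac{\bE[X_{\tau_1}M_{\tau_1}]}{\bE[\tau_1M_{\tau_1}]}\leq\frac{\bE[X_{\tau_1}]}{\bE[\tau_1]}=\xi_o.$$
Here we used dominated convergence and (\ref{T}) in the numerator, and Fatou's lemma in the denominator. Hence $\xi_o\in\overline{\mathcal{A}}\setminus\mathcal{A}=\partial\mathcal{A}$.

For (c), choose a smooth function $\chi$ with $\chi(t)=\e^{-t}$ for $t\geq0$ and $\chi(t)=0$ for $t\leq-1$, and set
$$\tilde\psi(\theta,r):=\bE\big[\e^{\langle\theta,X_{\tau_1}\rangle}\chi(r\tau_1)\big].$$
Every derivative of $\chi$ is bounded. So (\ref{T}), Theorem \ref{regen}(c) and H\"older's inequality show that $\tilde\psi$ is smooth on $\{|\theta|<c_1\}\times\mathbb{R}$. Also, $\tilde\psi(0,0)=1$ and $\partial_r\tilde\psi(0,0)<0$. The implicit function theorem provides an $\epsilon>0$, an open ball $V\subset\{|\theta|<c_1\}$ centered at $0$, and a smooth $\lambda:V\to(-\epsilon,\epsilon)$ with $\lambda(0)=0$, such that $\tilde\psi(\theta,r)-1$ has the sign of $\lambda(\theta)-r$ on $V\times(-\epsilon,\epsilon)$. Since $\tilde\psi=\psi$ for $r\geq0$, comparison with (\ref{sign}) shows that the positive parts of $\Lambda_a$ and $\lambda$ agree:
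\begin{equation}\label{pospart}
\Lambda_a^+=\lambda^+\quad\text{on }V.
\end{equation}

The computation (\ref{derivatives}) and the argument following it apply to $\lambda$ at $0$, with $\bE$ in place of $\hE$. Thus $\nabla\lambda(0)=\xi_o$, and $H:=\nabla^2\lambda(0)$ is positive definite. Shrink $V$ so that $\nabla^2\lambda$ is positive definite throughout. Then $\nabla\lambda$ is a diffeomorphism from $V$ onto a neighborhood of $\xi_o$. Put $g:=\lambda\circ(\nabla\lambda)^{-1}$. We claim that
\begin{equation}\label{defining}
\text{for $\xi$ near $\xi_o$,}\qquad\xi\in\mathcal{A}\iff g(\xi)>0.
\end{equation}
By (\ref{pospart}), $\mathcal{C}\cap V=\{\lambda>0\}$ and $\Lambda_a=\lambda$ on this set. So we only have to check that $\theta(\xi)\in V$ when $\xi\in\mathcal{A}$ is near $\xi_o$. Fix a sphere in $V$ centered at $0$. On it, $\Lambda_a^+\geq\lambda>\langle\cdot,\xi_o\rangle$ by the strict convexity of $\lambda$. For $\xi$ near $\xi_o$, the convex function $\Lambda_a^+-\langle\cdot,\xi\rangle$ is then positive on the sphere and zero at the origin, hence positive outside the sphere. Its value at $\theta(\xi)$ is $-I_a(\xi)\leq0$. This proves (\ref{defining}).

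Finally, $g(\xi_o)=0$ and $\nabla g(\xi_o)=H^{-1}\xi_o\neq0$. Near $\xi_o$, the boundary of $\mathcal{A}$ is therefore the smooth hypersurface $\mathcal{A}^b:=\{g=0\}$. Its inward normal $\eta_o$ is a positive multiple of $H^{-1}\xi_o$, and $\langle H^{-1}\xi_o,\xi_o\rangle>0$.
\end{proof}

\section{Minimizer of Varadhan's variational formula}\label{sec3}

Fix $\xi\in\mathcal{A}$ and $\theta=\theta(\xi)$. Let $M$ and $\hP$ be as in Section \ref{sec2}, and put $\ell:=\hE[\tau_1]\in[1,\infty)$. For $\mu\in\mathcal{I}$, write $\mu(b)$ for the probability that $|b|$ consecutive steps form the word $b$. These numbers determine $\mu$. If $m(\mu)=\xi$, then
\begin{equation}\label{meanlog}
\sum_{b\in U^n}\mu(b)\log M(b)=n\big(\langle\theta,\xi\rangle-\Lambda_a(\theta)\big)=nI_a(\xi).
\end{equation}
We begin with the usual chain rule argument, which expresses $\mathfrak{I}_a$ in terms of finite words.

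\begin{lemma}\label{entropy}
For $\mu\in\mathcal{I}$, let $H_n(\mu):=\sum_{b\in U^n}\mu(b)\log\frac{\mu(b)}{p(b)}$. Then $H_n(\mu)/n\to\mathfrak{I}_a(\mu)$.
\end{lemma}

\begin{proof}
Let $b_n=b_n(w)$ be the word formed by the last $n$ steps of $w$. Then
$$H_{n+1}(\mu)-H_n(\mu)=\int\sum_{z\in U}\frac{\mu(b_nz)}{\mu(b_n)}\log\frac{\mu(b_nz)/\mu(b_n)}{p(b_nz)/p(b_n)}\,\dd\mu(w).$$
By martingale convergence, $\mu(b_nz)/\mu(b_n)\to q_\mu(w,z)$ $\mu$-a.s. Since the environment is i.i.d., $p(b_nz)/p(b_n)$ is given by (\ref{q}), with only the jumps among the last $n$ steps counted. This ratio is at least $\kappa$, and it equals $q(w,z)$ for large $n$ because $w$ is transient. Bounded convergence gives $H_{n+1}(\mu)-H_n(\mu)\to\mathfrak{I}_a(\mu)$, and the lemma follows by averaging.
\end{proof}

\subsection{Existence of the minimizer}

The measure in Definition \ref{defmu} comes from the classical construction of a stationary renewal process. Adjoin to the blocks an integer $J\geq0$, with joint law
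$$\tilde P\big(J=j,\ (B_k)_{k\geq1}\in\cdot\,\big):=\ell^{-1}\hP\big(j<\tau_1,\ (B_k)_{k\geq1}\in\cdot\,\big).$$
Let $\nu$ be the law of $S^JZ$ under $\tilde P$. In other words, $\nu$ is the probability measure with
\begin{equation}\label{nu}
\int f\,\dd\nu=\frac1\ell\,\hE\Big[\sum_{j=0}^{\tau_1-1}f(S^jZ)\Big].
\end{equation}

\begin{proposition}\label{welldefined}
The measure $\nu$ satisfies (\ref{muformula}), so $\bar\mu_\xi^\infty=\nu$. It is stationary and ergodic, with mean step $\xi\neq0$. Consequently, $\mu_\xi^\infty\in\mathcal{E}$ and $m(\mu_\xi^\infty)=\xi$.
\end{proposition}

\begin{proof}
If $f$ depends on the first $K$ coordinates, the sum in (\ref{nu}) depends on the first $K$ blocks, because $\tau_1-1+K\leq\tau_K$. Inserting the density $M_{\tau_K}$ turns (\ref{nu}) into (\ref{muformula}).

For bounded $f$, the sum telescopes to give $\ell\int(f\circ S-f)\,\dd\nu=\hE[f(S^{\tau_1}Z)-f(Z)]=0$. So $\nu$ is stationary. If $S^{-1}G=G$, then $\nu(G)=\hP(Z\in G)$ by (\ref{nu}), and $\{Z\in G\}=\{S^{\tau_k}Z\in G\}$ for all $k$. This is a tail event of the i.i.d.\ blocks, so $\nu(G)\in\{0,1\}$.

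The mean step is $\hE[X_{\tau_1}]/\ell=\xi$ by (\ref{derivatives}). It is non-zero because $\langle X_{\tau_1},\hat u\rangle>0$. By the ergodic theorem, the two-sided path is transient in both time directions.
\end{proof}

From now on we write $\nu$ for $\mu_\xi^\infty$ as well.

\begin{proposition}\label{existence}
$\mathfrak{I}_a(\nu)\leq I_a(\xi)$.
\end{proposition}

\begin{proof}
Fix $n\geq1$. Under $\tilde P$, the word $A:=Z_{J,J+n}$ has distribution $(\nu(b))_{b\in U^n}$. Let $\sigma$ be the smallest $\tau_k$ with $\tau_k\geq J+n$.

For each value of $J$, the event $\{\sigma=\tau_k\}$ depends only on the first $k$ blocks, and on this event so does $A$. Dividing by $M_\sigma$ therefore undoes the tilt. Moreover, $p(b'b)\leq p(b)$ by the quenched Markov property and the shift invariance of $\mathbb{P}$, so that $P_o(Z_{j,j+n}=b)\leq(2d)^jp(b)$. Hence
$$\tilde E\left[\frac{\nu(A)}{p(A)}\,\frac{(4d)^{-J}}{M_\sigma}\right]\leq\sum_{j\geq0}(4d)^{-j}\,\bE\left[\frac{\nu(Z_{j,j+n})}{p(Z_{j,j+n})}\right]\leq\frac{2}{P_o(\beta=\infty)}.$$
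By Jensen's inequality,
$$H_n(\nu)\leq\tilde E[\log M_\sigma]+\log(4d)\,\tilde E[J]+O(1).$$
The word $Z_{0,\sigma}$ consists of $A$ and $\sigma-n\geq J$ further letters, each of which contributes at most $2|\theta|$ to $\log M_\sigma$. Together with (\ref{meanlog}), this gives
$$H_n(\nu)\leq nI_a(\xi)+\big(2|\theta|+\log(4d)\big)\,\tilde E[\sigma-n]+O(1).$$
The further letters lie in the first and the last block of $Z_{0,\sigma}$, and $\sigma\leq\tau_n$. Thus $\sigma-n\leq2\big(\sum_{k\leq n}|B_k|^2\big)^{1/2}$. Since $\tilde E[|B_k|^2]\leq\hE[\tau_1^3]<\infty$ by (\ref{tiltedmoment}), we get $\tilde E[\sigma-n]=O(\sqrt n)$. Now apply Lemma \ref{entropy}.
\end{proof}

\subsection{Uniqueness of the minimizer}

\begin{proof}[Proof of Theorem \ref{minimizer}]
By Propositions \ref{welldefined} and \ref{existence}, $\nu=\mu_\xi^\infty$ is a minimizer in (\ref{varformula}). Let $\mu\in\mathcal{I}$ satisfy $m(\mu)=\xi$ and $\mu\neq\nu$. Both measures give total mass one to the words of each length, so there are a word $b_o$ and a number $c$ with
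$$\mu(b_o)<c<\nu(b_o).$$
Let $N(b)$ count the occurrences of $b_o$ as a string of consecutive letters in $b$, overlaps allowed, and put
$$F(b):=c|b|-N(b).$$
Then $|F(b)|\leq|b|$. Concatenation destroys no occurrence of $b_o$, so $F(bb')\leq F(b)+F(b')$.

By (\ref{nu}), the $\hP$-expected number of occurrences of $b_o$ in $Z$ that begin in a given block is $\ell\nu(b_o)$. Of those that begin in the first $L$ blocks, at most $|b_o|$ extend beyond time $\tau_L$. We can therefore fix $L$ so large that
$$\hE[F_{\tau_L}]\leq L\ell\big(c-\nu(b_o)\big)+|b_o|<0.$$
By (\ref{tiltedmoment}), the function $s\mapsto\hE[\exp(sF_{\tau_L})]$ is finite near $0$. It equals $1$ at $0$ and has a negative derivative there. Choose $s\in(0,\Lambda_a(\theta)-r_o)$ at which it is less than $1$, and set
$$\Phi:=M\e^{sF}.$$
This function is submultiplicative, it is bounded by $M^{\theta,\Lambda_a(\theta)-s}$, and $\bE[\Phi_{\tau_L}]=\hE[\exp(sF_{\tau_L})]<1$. Lemma \ref{renewal}(a) gives $C:=\sup_nE_o[\Phi_n]<\infty$.

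For $n\geq|b_o|$, Jensen's inequality and (\ref{meanlog}) now yield
\begin{align*}
\log C\geq\log\sum_{b\in U^n}p(b)\Phi(b)&\geq\sum_{b\in U^n}\mu(b)\log\Phi(b)-H_n(\mu)\\
&=nI_a(\xi)+s\big(cn-(n-|b_o|+1)\mu(b_o)\big)-H_n(\mu).
\end{align*}
Divide by $n$ and use Lemma \ref{entropy} to obtain
\[\mathfrak{I}_a(\mu)\geq I_a(\xi)+s\big(c-\mu(b_o)\big)>I_a(\xi).\qedhere\]
\end{proof}

\end{document}
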